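# A short construction of Lefschetz pencils with prescribed fundamental group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kobayashi and Monden proved that a group with $n$ generators and $k$ relators of syllable length at most $l$ is the fundamental group of a genus-$g$ Lefschetz fibration with two disjoint $(-1)$-sections, for every $g\ge 4(n+l-1)+k$. We give a short proof that uses only the lantern relation, point pushing, double covers and handle slides. It gives the bound $2n+k+3$. An optional further step gives $2n+5$, which does not depend on the relators.

## 1. Introduction

Let $\Gamma=\langle x_1,\dots,x_n\mid r_1,\dots,r_k\rangle$ with $n\geq1$. Let $l\ge1$ be the largest syllable length of a relator, with $l=1$ if $k=0$. We say that $\Gamma$ is *realized in genus $g$* if there is a relatively minimal genus-$g$ Lefschetz fibration $X\to S^2$ with two disjoint $(-1)$-sections and $\pi_1X\cong\Gamma$. Blowing down the sections gives a Lefschetz pencil with the same fundamental group.

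**Theorem (Kobayashi–Monden [KM]).** *$\Gamma$ is realized in every genus $g\ge4(n+l-1)+k$.*

### Previous work

Gompf [Go] and Donaldson [Do] give a pencil with group $\Gamma$, but no bound on its genus. Lefschetz fibrations with group $\Gamma$ were constructed directly in [ABKP]. Explicit monodromies were found by Korkmaz [K2], and then by Kobayashi [Ko] for all $g\ge 2n+l-1$. More recent constructions are in [AB] and [AÇ].

These four explicit constructions are fiber sums, so they have no $(-1)$-section [St]. To my knowledge, the proof in [KM] is the only previous proof of the theorem above, and its bound is the best general one known.

### What is new

**Theorem A.** *$\Gamma$ is realized in every genus $g\ge 2n+k+3$. A cyclic group is realized in every genus $g\ge4$.*

This contains the Kobayashi–Monden theorem. If $n\ge2$, then $4(n+l-1)+k\ge 4n+k>2n+k+3$. If $n=1$, then $\Gamma$ is cyclic and $4(n+l-1)+k\geq4$.

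The proof in [KM] combines the Matsumoto–Cadavid–Korkmaz relation with a four-boundary lift of the hyperelliptic relation to obtain a lift of Gurtas' relation. This is substituted twice into a larger Matsumoto–Cadavid–Korkmaz relation, with separate cases for even and odd genus. The relators are represented by specially constructed simple curves, and $\pi_1$ is computed from words for the vanishing cycles.

Our proof has three steps, none of which uses a result of [KM].

1. The lantern relation gives a single positive factorization, valid for both parities of $g$, with many subwords that can be conjugated independently (§3).
2. The fundamental group is read off by collapsing a subsurface to a point (§4).
3. Each relator is introduced by one handle slide. The sliding loop need not be simple, so $l$ plays no role (§5).

The monodromy remains explicit. Section 6, which is not needed for Theorem A, also removes $k$.

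**Theorem B.** *$\Gamma$ is realized in every genus $g\ge2n+5$.*

### Credit for ideas

After lifting, Lemma 1 is a form of the even-genus relation of Matsumoto, Cadavid and Korkmaz [Ma, Ca, K1]; we prove it from scratch. Combining embedded copies of this relation is known as breeding (see [Ba]), and conjugating a subword is partial conjugation (see [Au]). Korkmaz [K2] uses one conjugated copy of the relation per relator, in a fiber sum. Conjugation by a diffeomorphism of one half of the fiber occurs in [FS]. Section 6 adapts the method for producing arbitrarily long factorizations from [BV], developed further in [DKP, BMV].

## 2. Standard facts

Mapping classes fix the boundary pointwise, may permute marked points, and are composed from right to left. We write $t_c$ for the right-handed Dehn twist about a curve $c$, and $\tau_\alpha$ for the right-handed half twist about an arc $\alpha$ joining two marked points.

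**Fibrations** [GS, Ch. 8]. Let $F$ have genus $g$ and two boundary curves $\delta^\pm$, and let $\bar F$ be $F$ capped with two disks. Suppose that $t_{\delta^+}t_{\delta^-}=t_{c_1}\cdots t_{c_r}$ and that no $c_i$ is null-homotopic in $\bar F$. Then $\pi_1\bar F/\langle\!\langle c_1,\dots,c_r\rangle\!\rangle$ is realized in genus $g$.

**Lantern relation** [FM, §5.1]. In a sphere with four boundary curves $c_1,\dots,c_4$, let $y,z$ be curves with geometric intersection number two. They give two of the three partitions of the boundary into pairs. There is a curve $e$ giving the third partition such that
$$t_{c_1}t_{c_2}t_{c_3}t_{c_4}=t_yt_et_z.$$

**Point pushing** [FM, §4.2]. Pushing a marked point along a concatenation of loops is the composite of the pushes along the loops. In a marked disk, the push along a simple loop, traversed in a suitable fixed sense, is $t_{\rm out}t_{\rm in}^{-1}$. Here "out" and "in" are the outer and inner boundary curves of a thin annulus around the loop.

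**Double covers** (compare [FM, §9.4]). Consider a connected double cover of a surface with boundary, branched at some of its marked points. Upstairs, mark the preimages of the other marked points. The mapping classes having a lift that fixes the boundary pointwise form a subgroup, on which lifting is a homomorphism. The lifts we need are as follows.

- A half twist about an arc joining two branch points lifts to the Dehn twist about the preimage of the arc.
- If the preimage of $c$ has two components $c^\pm$, then $t_c$ lifts to $t_{c^+}t_{c^-}$. If it is a single curve $\tilde c$, then $t_c^2$ lifts to $t_{\tilde c}$.
- Let $I$ be an arc from an unbranched marked point to a branch point. The Dehn twist about the boundary of a thin neighborhood of $I$ lifts to the half twist about the preimage of $I$. Indeed, under $z\mapsto z^2$ a rotation through $2\pi$ lifts to a rotation through $\pi$.

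## 3. The factorization

Fix a surface $S$ of genus $h\ge1$ with one boundary component. Put
$$\Pi=\pi_1(S/\partial S),$$
based at the collapsed boundary. This is the closed surface group of genus $h$, and $\operatorname{Mod}(S)$ acts on it.

**Lemma 1.** *Let $M$ be obtained from $S$ by attaching a collar containing two marked points. There are arcs $\alpha_1,\dots,\alpha_{2h+1}$ joining the marked points such that*
$$t_{\partial M}\,t_{\partial S}^{-1}=(\tau_{\alpha_1}\cdots\tau_{\alpha_{2h+1}})^2 .$$
*Each $\alpha_i$ meets $S$ in a single arc, and these arcs, viewed as loops in $S/\partial S$, generate $\Pi$.*

*Proof.* Let $E_0\subset E$ be the disks of radii $1$ and $3$ about the origin of the plane. Choose distinct points $p_1,\dots,p_{2h+1}$ inside $E_0$ on the horizontal axis. Let $I_i$ be the straight segment from $p_0=(0,2)$ to $p_i$.

We may take $M$ to be the double cover of $E$ branched at $p_1,\dots,p_{2h+1}$, with $S$ the preimage of $E_0$ and with the marked points lying over $p_0$. Let $\alpha_i$ be the preimage of $I_i$. It meets $S$ in a single arc.

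The loop based at $p_0$ that encircles $E_0$ is the product of the loops that run along $I_i$, encircle $p_i$, and return. Push $p_0$ along these loops. A twist about a curve enclosing only $p_i$ is trivial, so for a suitable numbering of the $p_i$ we get
$$t_{\partial E}\,t_{\partial E_0}^{-1}=t_{c_1}\cdots t_{c_{2h+1}},$$
where $c_i$ bounds a thin neighborhood of $I_i$. Squaring this identity and lifting it to $M$ gives the relation.

In the sphere $E_0/\partial E_0$, the segments $I_i\cap E_0$ form a tree containing all the branch points. Its complement is an open disk, whose preimage is two open disks. So the loops $\alpha_i\cap S$ form the $1$-skeleton of a one-vertex cell structure on $S/\partial S$. Hence they generate $\Pi$. ∎

### Applying the lantern relation

Fix $m\ge2$. Take a round disk containing the points $0,1,\dots,2m$ of the real axis. Mark $1,\dots,2m$, and replace a small disk about $0$ by $S$. Call the resulting surface $C$, and let $\sigma_i$ be the half twist about $[i,i+1]$.

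Put $d_0=\partial S$. For $1\le j\le m$, choose round circles

- $d_j$, enclosing exactly $S$ and $1,\dots,2j$;
- $u_j$, enclosing exactly $1,\dots,2j$;
- $w_j$, enclosing exactly $2j-1$ and $2j$.

Thus $d_m$ is parallel to $\partial C$.

For $j\geq 2$, the curves $d_j,d_0,u_{j-1},w_j$ bound a four-holed sphere containing $d_{j-1}$ and $u_j$. The lantern relation reads
$$t_{d_j}t_{d_0}t_{u_{j-1}}t_{w_j}=t_{d_{j-1}}t_{e_j}t_{u_j},$$
where $e_j$ encloses exactly $S$ and the points $2j-1,2j$. Equivalently,
$$t_{d_{j-1}}^{-1}t_{d_j}=\big(t_{e_j}t_{d_0}^{-1}\big)\big(t_{u_j}t_{u_{j-1}}^{-1}t_{w_j}^{-1}\big).\tag{1}$$
For $j=1$ the same formula holds with $e_1=d_1$ and without the second factor.

Both factors in (1) are products of right-handed half twists. For the first, apply Lemma 1 to the subsurface bounded by $e_j$. The second is the full twist on $2j$ strands, with the full twists on the first $2j-2$ strands and on the last two removed. This is the braid in which the last two strands travel in parallel once around the others, namely
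$$(\sigma_{2j-2}\cdots\sigma_1)(\sigma_{2j-1}\cdots\sigma_2)(\sigma_2\cdots\sigma_{2j-1})(\sigma_1\cdots\sigma_{2j-2}).$$

### Lifting

Take the double cover of the original disk branched at $1,\dots,2m$. Replace the two disks lying over the small disk about $0$ by copies $S^+,S^-$ of $S$. This gives a branched double cover $F\to C$, where $F$ has two boundary components and genus
$$g=2h+m-1 .$$

Let $v_i$ be the curve over $[i,i+1]$, and write $t_i=t_{v_i}$ and $T_j=t_{d_j^+}t_{d_j^-}$. Then (1) lifts to
$$T_{j-1}^{-1}T_j=H_jP_j.$$
Here $H_j$ is the product of $4h+2$ right-handed Dehn twists lifting the word of Lemma 1, the word $P_1$ is empty, and
$$P_j=(t_{2j-2}\cdots t_1)(t_{2j-1}\cdots t_2)(t_2\cdots t_{2j-1})(t_1\cdots t_{2j-2})\qquad(j\ge2).$$
Multiplying over $j$ gives a positive factorization of the product $T_m$ of the two boundary twists of $F$:
$$T_m=T_0\cdot H_1\cdot H_2P_2\cdots H_mP_m.\tag{2}$$
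We call the subwords $H_1,\dots,H_m$ its *blocks*.

## 4. The fundamental group

Let $Z\subset\bar F$ be the complement of the interiors of $S^+$ and $S^-$. The quotient $\bar F/Z$ is a wedge of two copies of $S/\partial S$, so
$$\pi_1(\bar F/Z)=\Pi^+*\Pi^- .$$
For $\gamma\in\Pi$, write $\gamma^\pm$ for its copies in the two factors. The factorization (2) has three properties.

**(a)** *None of its curves is null-homotopic in $\bar F$.*

The curves $d_0^\pm$ have positive genus on both sides. Every other curve is the preimage of an arc joining two branch points. Such a curve is nonseparating, because the complement of the arc is connected and contains a further branch point.

**(b)** *The curves outside the blocks lie in $Z$ and normally generate $\pi_1Z$.*

These curves are $d_0^\pm$ and $v_1,\dots,v_{2m-1}$, and every $v_i$ occurs in $P_m$. Once $C$ is capped off, the complement of the interior of $S$ is a disk, which is a regular neighborhood of $[1,2m]$. Its preimage $Z$ is therefore a regular neighborhood of the chain $v_1\cup\dots\cup v_{2m-1}$.

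**(c)** *The product of each block is a mapping class supported in $Z$. In $\bar F/Z$, the curves of each block become the loops $\gamma^+(\gamma^-)^{-1}$, where $\gamma$ runs through a generating set of $\Pi$.*

The product is $t_{e_j^+}t_{e_j^-}T_0^{-1}$. The preimage of an arc $\alpha$ from Lemma 1 crosses $S^+$ once along $\alpha\cap S$, crosses $S^-$ once along the same arc backwards, and otherwise lies in $Z$. By Lemma 1, the arcs $\alpha\cap S$ generate $\Pi$.

For $\beta_1,\dots,\beta_s\in\operatorname{Mod}(S)$, put
$$\Pi(\beta_1,\dots,\beta_s)=\Pi\big/\langle\!\langle\,\gamma^{-1}\beta_i(\gamma):\gamma\in\Pi,\ 1\le i\le s\,\rangle\!\rangle .$$
It suffices to impose these relations for $\gamma$ in a generating set.

**Lemma 2.** *Suppose that a positive factorization of $T_m$ has more than $s$ disjoint subwords, called blocks, for which (a)–(c) hold. Then $\Pi(\beta_1,\dots,\beta_s)$ is realized in genus $2h+m-1$ for all $\beta_1,\dots,\beta_s\in\operatorname{Mod}(S)$.*

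*Proof.* Let $\beta_i$ act on $S^+$, and extend it by the identity over the rest of $F$. By (c), it commutes with the product of the $i$-th block. So we may replace each curve of that block by its image under $\beta_i$ without changing the product. Do this for $i=1,\dots,s$.

By (a) and §2, the quotient of $\pi_1\bar F$ by the curves of the new factorization is realized in genus $2h+m-1$. By (b), killing the curves outside the blocks gives $\pi_1(\bar F/Z)=\Pi^+*\Pi^-$.

By (c), for $i\le s$ the $i$-th block imposes $\beta_i(\gamma)^+=\gamma^-$ for all $\gamma$ in a generating set, and hence for all $\gamma\in\Pi$. Each remaining block imposes $\gamma^+=\gamma^-$, and there is at least one such block. The quotient is therefore $\Pi(\beta_1,\dots,\beta_s)$. ∎

## 5. Proof of Theorem A

**Lemma 3.** *If $h=n+1$, then $\Gamma\cong\Pi(\beta_1,\dots,\beta_{k+1})$ for suitable $\beta_i\in\operatorname{Mod}(S)$. If $h=1$, every cyclic group has the form $\Pi(\beta_1,\beta_2)$.*

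*Proof.* Let $a_1,b_1,\dots,a_h,b_h$ be standard generators of $\Pi$. Dehn twists of suitable handedness in the $i$-th handle of $S$ induce
$$\lambda_i:a_i\mapsto a_ib_i\qquad\text{and}\qquad\mu_i:b_i\mapsto b_ia_i,$$
each fixing the other generators. For $h=1$ we get $\Pi(\lambda_1,\mu_1^q)=\mathbb Z/q\mathbb Z$ for every $q\ge0$.

Now let $h=n+1$, and put $\beta_{k+1}=\lambda_1\cdots\lambda_h\mu_h$. This sends every $a_i$ to $a_ib_i$, sends $b_h$ to $b_ha_hb_h$, and fixes the other $b_i$. So it imposes exactly the relations
$$b_1=\dots=b_h=1,\qquad a_h=1.\tag{3}$$

View $S$ as the boundary of a handlebody $V$ with an open base disk removed, so that the $b_i$ are meridians. Then $\pi_1V=\Pi/\langle\!\langle b_1,\dots,b_h\rangle\!\rangle$ is free on $a_1,\dots,a_h$. Write $V$ as a handlebody $V'$, with $\pi_1V'$ free on $a_1,\dots,a_n$, together with a $1$-handle carrying $a_h$. Regard each $r_j$ as a word in $a_1,\dots,a_n$.

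Choose a loop in $\partial V'$ that starts at the terminal foot of the $1$-handle, represents $r_j$ in $\pi_1V'$, and avoids the other foot and the base disk. The loop may cross itself. Slide the terminal foot along it. This gives a diffeomorphism of $V$ fixing the base disk. For the appropriate direction of sliding, it acts on $\pi_1V$ by
$$a_i\mapsto a_i\quad(i\le n),\qquad a_h\mapsto a_hr_j .$$

Let $\beta_j$ be its restriction to $S$, for $1\le j\le k$. Once the $b_i$ have been killed, $\beta_j$ imposes exactly the relation $r_j=1$. Together with (3), this gives
$$\Pi(\beta_1,\dots,\beta_{k+1})=\langle a_1,\dots,a_n\mid r_1,\dots,r_k\rangle\cong\Gamma .\qquad∎$$

*Proof of Theorem A.* Given $g\ge2n+k+3$, take $h=n+1$ and $m=g-2n-1$. The factorization (2) has $m\geq k+2$ blocks, so Lemmas 2 and 3 realize $\Gamma$ in genus $2h+m-1=g$. For a cyclic group and $g\ge4$, take $h=1$ and $m=g-1\ge3$. ∎

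This completes the proof of the Kobayashi–Monden theorem.

## 6. Supplement: a bound independent of the relators

*Proof of Theorem B.* Take $h=n+1$ and $m=g-2n-1\ge4$. By Lemmas 2 and 3, it suffices to find positive factorizations of $T_m$ that satisfy (a)–(c) and have arbitrarily many blocks.

Two operations preserve the product and properties (a)–(c).

- We may permute the word cyclically without cutting a block, since $T_m$ is central.
- We may move a letter $t_c$ lying outside the blocks past other letters and whole blocks, conjugating them by $t_c^{\pm1}$. Property (c) persists because $t_c$ is supported in $Z$. Property (b) persists because $c$ is still a curve of the word.

Write $t_\pm=t_{d_2^\pm}$. Since $t_+$ commutes with $H_3P_3=T_2^{-1}T_3$, we have
$$T_m=t_-\cdot H_3P_3\cdot t_+\cdot H_4P_4\cdots H_mP_m .$$
Each of $d_2^\pm$ is disjoint from $v_3$ and meets $v_4$ once. In particular both are nonseparating, so this word satisfies (a)–(c) as in §4.

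The word $P_3$ contains letters $t_3,t_4,t_4,t_3$ in this order, and $P_4$ contains $t_4$ at least twice. Permute cyclically so that the last $t_4$ of $P_4$ comes first. The word now contains $t_4,t_-,t_3,t_4,t_4,t_3,t_+,t_4$ in this order. Moving these letters to the front gives a factorization
$$T_m=\varphi_-\varphi_+W,\qquad \varphi_-=t_4t_-t_3t_4,\quad\varphi_+=t_4t_3t_+t_4,$$
which still satisfies (a)–(c).

Recall that $t_at_b(a)=b$ when $a$ and $b$ meet once. Since $t_\pm$ commute with $t_3$, it follows that $\varphi_-(d_2^-)=v_3$ and $\varphi_+(v_3)=d_2^+$. Hence, for every $N\ge1$,
$$\varphi_-=t_3^{-N}\varphi_-t_-^N,\qquad \varphi_+=t_+^N\varphi_+t_3^{-N},$$
and therefore
$$\varphi_-\varphi_+=\big(t_3^{-N}\varphi_-t_3^{N}\big)\,\big(T_2t_3^{-2}\big)^N\,\big(t_3^{N}\varphi_+t_3^{-N}\big).\tag{4}$$

The outer factors of (4) are positive words of length four in nonseparating curves of $Z$. They still contain $t_3$, so their curves have the same normal closure in $\pi_1Z$ as those of $\varphi_-$ and $\varphi_+$.

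For the middle factor, we have
$$T_2t_3^{-2}=T_0H_1H_2\,(P_2t_3^{-2}).$$
The word $P_2$ contains $t_3$ twice. Moving these two letters to its right end shows that $P_2t_3^{-2}$ is a product of six right-handed twists about nonseparating curves in $Z$.

Substituting (4) into $\varphi_-\varphi_+W$ thus gives a positive factorization of $T_m$ that satisfies (a)–(c) and has at least $2N$ blocks. ∎

Kobayashi and Monden ask for the least genus $g_P(\Gamma)$ of a Lefschetz pencil on a symplectic $4$-manifold with fundamental group $\Gamma$. The total space of a pencil is symplectic [GS, §10.2], and its fundamental group is a quotient of that of the fiber. So Theorem B determines $g_P$ up to a constant factor. If $\Gamma$ is a nontrivial finitely presented group and $d(\Gamma)$ is its least number of generators, then
$$\tfrac12\,d(\Gamma)\le g_P(\Gamma)\le 2\,d(\Gamma)+5 .$$
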